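\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\II}{I\!I}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{\bf Closed Curved Flats and Isothermic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the correspondence between isothermic surfaces and curved flats on closed surfaces. An isothermic torus in $S^3$ lies in a closed curved flat for every large value of the spectral parameter, while a surface of higher genus does so for only finitely many values. From a solution of Calapso's equation we build an embedded isothermic surface of genus seven that lies in no closed curved flat.
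\end{abstract}

\section{Introduction}

Burstall, Hertrich-Jeromin, Pedit and Pinkall \cite{BHPP} showed that a non-degenerate curved flat in the space of point pairs of $S^3$ consists of two isothermic surfaces. Conversely, they showed that an isothermic surface lies in such curved flats for every value of a spectral parameter. Their theory is local, and its non-degeneracy assumption excludes every closed oriented surface but the torus. The correspondence has since been extended to arbitrary codimension \cite{Bu} and to symmetric $R$-spaces \cite{BDPP}. Fuchs \cite{F} asked which of the resulting Darboux transforms are globally defined, and studied this near an isolated umbilic.

Here we treat the converse on closed surfaces, with no assumption on umbilics, symmetry or analyticity. For a torus it holds at all large parameters (Theorem \ref{tori}). In higher genus it holds at only finitely many parameters, and in $S^n$ all further solutions come from conserved quantities (Theorem \ref{finite}). Thus a closed oriented isothermic surface in $S^3$ is a torus if and only if infinitely many parameters occur. Minimal surfaces always admit at least two parameters, so one might hope that some parameter always occurs. This is false, even for embedded surfaces (Theorem \ref{empty}).

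The closest earlier result that we know is Heller's theorem \cite{H1} that the associated family of a minimal surface of higher genus in $S^3$ has generically non-abelian holonomy. Closed Darboux transforms of tori are the subject of spectral curve theory \cite{BLPP,CLO}, and Theorem \ref{tori} is what that theory leads one to expect; its proof is a real version of a standard asymptotic argument (cf.\ \cite{H2}). Conserved quantities are an idea of Burstall and Calderbank (see \cite{BS}). Closing up a surface by reflections goes back to Lawson \cite{L}, and pentagons are used for minimal surfaces in \cite{BHS}. We begin by recalling what is needed about

\section{Curved Flats}\label{flats}

We regard $S^n$, $n\ge3$, as the projective light cone of $\R^{n+1,1}$, a map into $S^n$ as a null line bundle, and $a\wedge b$ as the skew map $c\mapsto(a,c)b-(b,c)a$. A map $\gamma=(f,\hat f)$ from a surface $M$ into the symmetric space of ordered pairs of distinct points\footnote{For $n=3$ this space doubly covers the Grassmannian used in \cite{BHPP}.} is a {\sc curved flat} if the Maurer--Cartan forms of its local frames satisfy $[\Phi_{\mathfrak p}\wedge\Phi_{\mathfrak p}]=0$. Its induced metric may degenerate. Throughout, $M$ is connected and oriented, $f$ is a smooth immersion, and we discard the trivial case of constant $\hat f$.

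Two known facts will be used.
\begin{itemize}
\item There is a unique 1-form $\eta_\gamma$ with values in $f\wedge f^\perp$ such that $\hat f$ is parallel for $d+\eta_\gamma$. The map $\gamma$ is a curved flat if and only if $\eta_\gamma$ is closed \cite[Theorem 5.8]{BDPP}.
\item Closed 1-forms $\eta$ with values in $f\wedge f^\perp$ correspond to holomorphic quadratic differentials $q$ whose real part $Q$ commutes with the second fundamental form. The connections $\nabla^t=d+t\eta$ are then flat. Unless $f$ lies in a 2-sphere, a non-zero $\eta$ is unique up to a real factor \cite[\S1.3.1]{BS}.
\end{itemize}
We call $f$ {\sc isothermic} if there is such an $\eta\ne0$, and we fix one. If $M$ is closed of genus $g$, then $q$ has $4g-4$ zeros. In particular $g\ge1$, and $f$ lies in no 2-sphere. So the curved flats $(f,\hat f)$ on $M$ are exactly the null line bundles $\hat f$ that are $\nabla^t$-parallel for some real $t\ne0$ and nowhere equal to $f$. Their induced metric is a multiple of $Q$.

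\medskip\noindent{\bf Definition.} The {\sc spectrum} of a closed isothermic surface is the set of $t\in\R\setminus\{0\}$ for which such a curved flat exists on all of $M$.\footnote{On a simply connected surface every $t\ne0$ occurs, even if $q$ has zeros: the parallel null line bundles form an $n$-sphere, and those meeting $f$ form a null set.}\medskip

For computations we project $f$ to $\R^n$. Take null vectors $e_0,e_\infty\perp\R^n$ with $(e_0,e_\infty)=-1$. Put $Y=e_0+f+\frac12|f|^2e_\infty$, and $\tilde w=w+\langle w,f\rangle e_\infty$ for $w\in\R^n$. Then $\eta=\tilde\omega\wedge Y$, where $\omega$ is the tangential 1-form with $\langle\omega,df\rangle=Q$. A section $s=\varphi e_\infty-\tilde T+\sigma Y$ has $(s,s)=|T|^2-2\sigma\varphi$, and it is $\nabla^t$-parallel if and only if it solves Darboux's system
\begin{equation}\label{lin}
d\varphi=\langle T,df\rangle,\qquad dT=\sigma\,df+t\varphi\,\omega,\qquad d\sigma=t\langle T,\omega\rangle .
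\end{equation}
Writing $T=\nabla\varphi+\nu$ with $\nu$ normal, we get
\begin{equation}\label{hess}
\Hess\varphi=\sigma I+t\varphi Q+\langle\nu,\II\rangle,\qquad \nabla^\perp\nu=-\II(\nabla\varphi,\cdot).
\end{equation}
For real $t$, call $s\ne0$ {\sc causal} if $(s,s)\le0$. We choose its sign so that $\varphi,\sigma\ge0$. Then $\varphi$ vanishes on no open set, since there (\ref{lin}) would give $s=0$.

Suppose that $f=z$ is a plane and $q=q(z)dz^2$. Then (\ref{hess}) gives $\varphi_{zz}=\frac12tq\varphi$ and its conjugate. Hence
\begin{equation}\label{plane}
\varphi=\sum_{i,j=1}^2a_{ij}\chi_i\bar\chi_j,\qquad\text{where}\quad\chi_i''=\tfrac12tq\chi_i
\end{equation}
are independent holomorphic solutions and $(a_{ij})$ is constant and Hermitian. The quantity $\varphi\Delta\varphi-|\nabla\varphi|^2=|\nu|^2-(s,s)$ is a positive multiple of $\det(a_{ij})$. So for causal $s$ the matrix $(a_{ij})$ is non-zero and positive semidefinite.

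\section{Isothermic Tori}

Call a closed curve $c$ {\sc transverse} if $q(\dot c,\dot c)\notin(-\infty,0]$ everywhere. Along such a curve we can write $q=dz^2$, $z=x+iy$, with $dx(\dot c)>0$, and
\[
df=e^u(e_1dx+e_2dy),\qquad\omega=e^{-u}(e_1dx-e_2dy)
\]
with $e_1,e_2$ orthonormal. The null lines other than $f$ are those with $\varphi\ne0$. For $t>0$ we describe them by $\xi=e^uT/(\sqrt{2t}\,\varphi)\in\R^n$. With $\xi_i=\langle\xi,e_i\rangle$, the system (\ref{lin}) becomes
\[
d\xi=\xi\,du+\sqrt{t/2}\,\big[\,|\xi|^2(e_1dx+e_2dy)-2(\xi_1dx+\xi_2dy)\xi+e_1dx-e_2dy\,\big].
\]
The bracket vanishes at $\xi=e_1$, and its derivative there is
\[
\delta\mapsto-2\delta\,dx+2(\delta_1e_2-\delta_2e_1)dy ,
\]
whose second term is skew. So on a small ball about $e_1$, independent of $t$, the symmetric part of the derivative is at most $-dx(\dot c)$. Two solutions in this ball satisfy
\[
|\xi-e_1|^{\,\cdot}\le C-\sqrt{t/2}\,dx(\dot c)\,|\xi-e_1|,\qquad
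|\xi-\xi'|^{\,\cdot}\le\big(C-\sqrt{t/2}\,dx(\dot c)\big)|\xi-\xi'| .
\]
For large $t$ the holonomy along $c$ therefore contracts the ball into itself. A M\"obius transformation with a strictly attracting fixed point is loxodromic: it fixes exactly two null lines, with eigenvalues different from $1$. Reversing $c$ locates the repelling fixed point near $-e_1$. This proves

\begin{lemma}\label{lox}
For $t\ge t_0$ the holonomy of $\nabla^t$ along a transverse curve is loxodromic, and both of its fixed points differ from $f$ at the base point. The same $t_0$ serves for all smoothly nearby curves and differentials.
\end{lemma}

On a torus $\C/\Lambda$ with $q=dz^2$, choose a period with positive real part. The closed lines in its direction are transverse, they cover the torus, and one $t_0$ serves for all of them. Since the fundamental group is abelian, all holonomies preserve the attracting and the repelling fixed point. These define two parallel null line bundles, which nowhere meet $f$, and there can be no others. Replacing $q$ by $-q$ deals with negative $t$. We have shown:

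\begin{theorem}\label{tori}
For all sufficiently large $|t|$, an isothermic torus in $S^n$ lies in exactly two closed curved flats with parameter $t$.
\end{theorem}

A single zero of $q$ is enough to destroy this behaviour, as we now see for

\section{Surfaces of Higher Genus}

Let $M$ be closed of genus at least two.

\begin{lemma}\label{large}
For all sufficiently large real $|t|$ there is no $\nabla^t$-parallel causal line bundle on $M$.
\end{lemma}

{\em Proof.} Such a bundle has local parallel sections, unique up to positive constants. Let $H$ be the mean curvature vector of $f$. The trace of (\ref{hess}) is $\Delta\varphi=2\sigma+2\langle\nu,H\rangle$, so where $\varphi>0$
\begin{equation}\label{mass}
\Delta\log\varphi+|H|^2=\Big|H+\frac\nu\varphi\Big|^2-\frac{(s,s)}{\varphi^2}\ \ge\ 0 .
\end{equation}
Thus $\log\varphi$ is locally the sum of a smooth and a subharmonic function, also across the zeros of $\varphi$. The left side of (\ref{mass}) defines a non-negative measure on $M$. Since $d\log\varphi$ is globally defined, its total mass is the Willmore energy $W=\int|H|^2$. Hence the flux of $\nabla\log\varphi$ out of any disc is at most $W$, whatever the value of $t$.

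Suppose that such bundles exist for $t_k\to+\infty$; the other sign is treated by changing the sign of $q$. At a zero of $q$, of order $m\ge1$, choose coordinates with $f=z+O(|z|^2)$ and $q=(az^m+\cdots)dz^2$. Put $r_k=t_k^{-1/(m+2)}$. In the variables $\zeta=z/r_k$ and $(\varphi,r_kT,r_k^2\sigma)$, the system (\ref{lin}) converges smoothly on compact sets to that of the plane $f=\zeta$, with $t=1$ and $q=a\zeta^md\zeta^2$. Normalize the solutions to have Euclidean length one at $\zeta=0$. A subsequence converges to a causal solution on $\C$. The flux bound passes to the limit on every circle on which the limit $\varphi$ is positive.

By (\ref{plane}), either $\varphi=|\chi_1|^2$ or $\varphi=|\chi_1|^2+|\chi_2|^2$ in a suitable basis of solutions of
\[
\chi''=\tfrac12a\zeta^m\chi .
\]
In the first case the flux is $4\pi$ times the number of zeros of $\chi_1$ enclosed. In the second it is the spherical area covered by $\chi_1/\chi_2$, counted with multiplicity, so this function takes some value only finitely often. In both cases some solution $\chi\ne0$ has a finite number $N$ of zeros.

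The rest is a classical argument of oscillation theory. As $\chi$ has finite order, Hadamard's theorem gives $\chi'/\chi=p(\zeta)+N/\zeta+O(\zeta^{-2})$ at infinity, with $p$ a polynomial. Insert this into $(\chi'/\chi)'+(\chi'/\chi)^2=\frac12a\zeta^m$. The terms of degree at least $l=\deg p$ give $m=2l$ and $p=c\zeta^l$ with $c\ne0$. The term of degree $l-1$ then gives $c(l+2N)=0$. This is impossible, since $l\ge1$ and $N\ge0$.\qed

To treat the remaining parameters we let $t$ be complex. Let $\rho_t$ be the holonomy representation of $\pi=\pi_1(M)$ on $\C^{n+2}$. It is entire in $t$.

Consider the space of vectors fixed by $\rho_t([\pi,\pi])$, and let $r$ be its least dimension as $t$ varies. Finitely many commutator equations already cut out a space of dimension $r$ at some $t$, hence at all $t$ outside a discrete set $D\subset\C$. Off $D$ these spaces are therefore the full fixed spaces. They form a meromorphic curve in a Grassmannian, and so extend to a holomorphic bundle $V$ of rank $r$ over $\C$. Each $V_t$ is invariant, $\pi$ acts on it through an abelian group, and $V_t$ is real for real $t$. Since $[\pi,\pi]$ acts trivially on an invariant line,
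\begin{equation}\label{inV}
\text{for $t\notin D$, every invariant line lies in $V_t$.}
\end{equation}
We establish three properties of $V$.

\medskip{\em For large real $|t|$, $V_t$ is spacelike.} Otherwise it meets the closed future cone in a non-zero invariant convex cone. Commuting linear maps preserving such a cone have a common eigenvector in it: apply Brouwer's theorem to one generator, intersect the cone with the eigenspace, and repeat. This contradicts Lemma \ref{large}.

\medskip{\em The group $\pi$ acts trivially on every $V_t$.} In the variables $(\varphi,T/|t|^{1/2},\sigma/|t|)$ the coefficients of (\ref{lin}) are $O(|t|^{1/2})$. So for $c\in\pi$ the eigenvalues of $\rho_t(c)$ are $O(e^{C|t|^{1/2}})$, and the trace of $\rho_t(c)$ on $V_t$ is an entire function of order at most $\frac12$. By the previous step it is bounded on the real axis. The Phragm\'en--Lindel\"of theorem in the two half planes makes it bounded, hence equal to its value $r$ at $t=0$. For large real $t$ the map $\rho_t(c)|_{V_t}$ is orthogonal with trace $r$, so it is the identity. By analyticity this holds for all $t$.

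\medskip{\em The rank satisfies $r\le n-2$.} The vectors of $V_t$ now give global complex solutions of (\ref{lin}). Take $t=i\tau$ with $\tau>0$, and let $\|\cdot\|$ be the $L^2$ norm. Since $Q$ is trace free and divergence free,
\[
\int\bar\varphi\,\langle\Hess\varphi,Q\rangle=-\int Q(\nabla\varphi,\nabla\bar\varphi)
\]
is real. Pair (\ref{hess}) with $\bar\varphi Q$ and take imaginary parts. This gives $\tau\|\varphi Q\|\le C\|\nu\|$. By (\ref{hess}) again, the trace free part of $\Hess\varphi$ has norm at most $C\|\nu\|$. Bochner's formula then yields
\[
\|\varphi\|_{H^2}\le C(\|\nu\|+\|\varphi\|),
\]
with $C$ independent of $\tau$.

The parallel normal fields of $f$ form a space of dimension at most $n-2$. If $r>n-2$, we may therefore choose for each $\tau$ a solution with $\nu$ orthogonal to all of them in $L^2$, and with $\|\nu\|+\|\varphi\|=1$. Let $\tau\to\infty$. Then $\varphi$ is bounded in $H^2$ and $\varphi Q\to0$ in $L^2$. As $Q$ has finitely many zeros, Rellich's theorem gives $\varphi\to0$ in $H^1$. By (\ref{hess}), $\nabla^\perp\nu\to0$ in $L^2$, so $\nu\to0$ by the Poincar\'e inequality. This is a contradiction.

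\medskip
By Lemma \ref{large} only a bounded set of real $t$ matters, and it contains finitely many points of $D$. If $n=3$, then $V$ has rank at most one. If its rank is one, it is not null for large real $t$, so it is null only on a discrete set. Together with (\ref{inV}) this proves

\begin{theorem}\label{finite}
A closed isothermic surface of genus at least two in $S^3$ has finite spectrum.

In $S^n$ the spectrum is bounded. Moreover, there is a holomorphic family $V_t$ of spaces of global $\nabla^t$-parallel sections, of dimension at most $n-2$, such that for all but finitely many real $t$ every $\nabla^t$-parallel null line bundle is spanned by an element of $V_t$.
\end{theorem}

Finiteness does fail for $n\ge4$. Let $f$ be one of Lawson's minimal surfaces in $S^3$ \cite{L}, with unit normal $N$ and lift $Y=f+p_0$, where $(p_0,p_0)=-1$. For $\eta=Y\wedge dN$ the section $p_0+tN$ is parallel, has square $t^2-1$, and is nowhere orthogonal to $Y$. So $\pm1$ lie in the spectrum. In $S^4$ there is a further constant unit vector $e$ orthogonal to all of these, and $p_0+tN+\sqrt{1-t^2}\,e$ gives a closed curved flat for every $0<|t|\le1$.

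It remains to decide whether the spectrum can be empty. Our surface will consist of pieces of round spheres, joined by sharp bends that come from

\section{Calapso's equation}

We use a version of the M\"obius invariant frame of \cite[\S4]{BHPP} that makes sense at umbilics. Let $E_1,E_2,N$ be orthonormal, and let $Y,Z$ be null and orthogonal to them, with $(Y,Z)=1$. Consider
\begin{equation}\label{frame}
\begin{aligned}
dY&=E_1dx+E_2dy,\\
dE_1&=(2kN-Z-bY)dx+\psi Y\,dy,\\
dE_2&=\psi Y\,dx+(bY-Z)dy,\\
dN&=-2kE_1dx-2vY\,dy,\\
dZ&=(bE_1-\psi E_2)dx+(2vN-\psi E_1-bE_2)dy .
\end{aligned}
\end{equation}
The integrability conditions are
\begin{equation}\label{cal}
v=k_y,\qquad v_x=k\psi,\qquad b_x=\psi_y,\qquad\psi_x=-b_y-4kv .
\end{equation}
Where $k\ne0$, eliminating $b$ gives Calapso's equation $\Delta(k_{xy}/k)+2(k^2)_{xy}=0$. The surface spanned by $Y$ is isothermic with $q=dz^2$.

On a region where $k=0$, the surface lies in the fixed sphere $N$. It is a holomorphic map there, with Schwarzian derivative $b+i\psi$, because $Y_{zz}=-\frac12(b+i\psi)Y$.

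If $k,b$ are even and $\psi$ is odd across a line $x=\mathrm{const}$, then $E_1$ is constant along that line, and the surface is symmetric under reflection in the sphere $E_1$. The same holds for lines $y=\mathrm{const}$, with $E_2$ in place of $E_1$.

Fix a smooth $K_1\ge0$ with compact support in $(0,1)$ and integral one, and set $K(x)=\vartheta\eps^{-1}K_1(x/\eps)$. Fix also $\varrho>0$, and give $2\pi$-periodic functions of $y$ the norm $\|\sum a_je^{ijy}\|_\varrho=\sum e^{\varrho|j|}|a_j|$. The next lemma bends a spherical piece through the angle $\vartheta$.

\begin{lemma}\label{bend}
Let $\vartheta$ range over a compact subset of $(0,\pi/2)$. Let $c=\sum_{j\in\mathbb Z}c_je^{jz}$ range over a uniformly bounded set of functions with real coefficients, holomorphic on $-2\varrho<x<0$ and continuous up to the boundary. For small $\eps$ there is a smooth solution of (\ref{cal}) on $0\le x\le\eps$, depending continuously on $(c,\vartheta)$, with the following properties.
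\begin{enumerate}
\item It is $2\pi$-periodic in $y$, with $k,b$ even and $\psi$ odd. It extends smoothly across $x=\eps$, again with $k,b$ even and $\psi$ odd.
\item We have $k=0$ near $x=0$ and $2k(x,0)=K(x)$. The functions $2k-K$, $b$, $\psi$, $v$ are bounded independently of $\eps$.
\item On $x=0$, the Fourier coefficients of $b+i\psi$ of index $j\le0$ are the $c_j$.
\item The function $\Psi(c)=\psi(0,\cdot)$ satisfies
\[
\|\Psi(c)\|_\varrho\le C\eps,\qquad\|\Psi(c)-\Psi(c')\|_\varrho\le C\eps\sup|c-c'| .
\]
\end{enumerate}
\end{lemma}

{\em Proof.} Put $k=\frac12K+\kappa$ with $\kappa=\int_0^yv\,dy$, and expand
\[
b=c_0+\sum_{j\ge1}b_j\cos jy,\qquad\psi=\sum_{j\ge1}\psi_j\sin jy,\qquad v=\sum_{j\ge1}v_j\sin jy .
\]
For $U_j=(b_j,\psi_j,2v_j)$ the equations (\ref{cal}) read
\begin{equation}\label{modes}
U_j'=\begin{pmatrix}0&j&0\\ j&0&-K\\0&K&0\end{pmatrix}U_j+G_j,\qquad G_j=\big(0,-4(\kappa v)_j,2(\kappa\psi)_j\big).
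\end{equation}
We impose $b_j(0)-\psi_j(0)=2c_{-j}$, $v_j(0)=0$ and $\psi_j(\eps)=0$.

First regard $G_j$ as given. Let $\theta$ solve $\theta'=K-j\sin\theta$ with $\theta(0)=0$. Then $0\le\theta\le\vartheta$ and $\int_0^\eps j\sin\theta\le\vartheta$. Write
\[
U_j=A_+(1,\cos\theta,\sin\theta)+A_0(0,-\sin\theta,\cos\theta)+A_-(1,-\cos\theta,-\sin\theta),
\]
and decompose $G_j$ in the same basis. The problem becomes triangular:
\[
\begin{aligned}
A_-'&=-j\cos\theta\,A_-+G_-,&A_-(0)&=c_{-j},\\
A_0'&=-2j\sin\theta\,A_-+G_0,&A_0(0)&=0,\\
A_+'&=j\cos\theta\,A_+-j\sin\theta\,A_0+G_+,\qquad&A_+(\eps)&=A_-(\eps)+A_0(\eps)\tan\theta(\eps).
\end{aligned}
\]
Solve the first two equations forwards and the third backwards. As $\cos\theta\ge\cos\vartheta>0$, we obtain, uniformly in $j$ and $\eps$,
\begin{equation}\label{est}
\sup|U_j|\le C\big(|c_{-j}|+\|G_j\|_{L^1}\big),\qquad|\psi_j(0)|\le C\big(j\eps|c_{-j}|+\|G_j\|_{L^1}\big).
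\end{equation}
For the second estimate it suffices by linearity to take $G_j=0$. Then $A_\pm$ and $A_0$ vary by $O(j\eps|c_{-j}|)$, while $\psi_j(0)=A_+(0)-A_-(0)$.

Now use the norm $\|U\|=\sum_je^{\varrho j}\sup_x|U_j|$. The corresponding Fourier norm is submultiplicative, and $v\mapsto\kappa$ is bounded in it. The strip has width $\eps$, so
\[
\sum_je^{\varrho j}\|G_j\|_{L^1}\le C\eps\|U\|^2 ,
\]
with the corresponding bound for differences. Also $|c_{-j}|\le e^{-2\varrho j}\sup|c|$. For small $\eps$ the contraction principle thus solves (\ref{modes}) in a ball of fixed radius, continuously in the data. Property 3 is built in, and (\ref{est}) gives property 4.

The solution is analytic in $y$, so it is smooth by (\ref{cal}). Since $\psi=0$ on $x=\eps$, its reflection is a continuous solution, smooth for the same reason. Finally, near $x=0$ we have $K=0$, so $v_x=\psi\int_0^yv\,dy$ with $v(0,\cdot)=0$. Gronwall's inequality gives $v=0$, and hence $k=0$, there.\qed

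\section{Example}

The obstruction to closing up will sit inside one spherical piece. There any holomorphic $q$ makes the inclusion $S^2\subset S^3$ isothermic.

\begin{lemma}\label{obst}
Let $q_0$ be a meromorphic quadratic differential on $S^2$ with exactly four poles, all simple and lying on a circle along which $q_0$ is real. There is a compact domain $\Omega$, the complement of four small discs about the poles, with the following property. If $q$ is holomorphic and close enough to $q_0$ on a fixed neighbourhood of $\Omega$, then for no real $t\ne0$ is there a $\nabla^t$-parallel null line bundle over $\Omega$.
\end{lemma}

{\em Proof.} The double cover branched at the poles is a rectangular torus $\C/(2\ell_1\mathbb Z+2i\ell_2\mathbb Z)$. On it $q_0=(dx+i\,dy)^2$, and the poles lie at the half periods. The closed curve
\[
y=\frac{\ell_2}2\sin\Big(\frac{\pi x}{2\ell_1}+\frac\pi4\Big),\qquad0\le x\le4\ell_1,
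\]
is transverse. It passes once above and once below each of the two poles on $y=0$. So in the punctured torus it is homologous to the sum of the closed lines $y=\pm\ell_2/2$. The covering involution takes each of these to the reverse of the other. The image of our curve is therefore null homologous in the punctured sphere. Exchanging $x$ and $y$ gives such a curve for $-q_0$. Choose $\Omega$ to contain both curves.

Suppose that parallel null line bundles exist for $q_k\to q_0$ and $t_k\ne0$. We may assume that they converge at a base point and that $t_k\to t\in[-\infty,\infty]$. Use a plane coordinate $z$ on $S^2$ in which $\infty$ is not a pole.

If $t=\pm\infty$, then for large $k$ the holonomy along one of our two curves is loxodromic, by Lemma \ref{lox}. But a null homologous loop acts trivially on a parallel line bundle, a contradiction.

If $t=0$, the holonomies are $1-t_k\oint\eta_k+O(t_k^2)$. So the limiting null line is an eigenline of every period of $\eta_0$. Since $\omega=\bar q_0\,d\bar z$, the period about a pole $p$ is $\tilde w\wedge Y(p)$ with $w\ne0$, and its only null eigenline is $p$. The four poles are distinct, again a contradiction.

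In the remaining case $q_0$ itself has a parallel null line bundle, for some finite $t\ne0$. The form $(a_{ij})$ in (\ref{plane}) is then invariant up to scale under the monodromy of $\chi''=\frac12tq_0\chi$. At a simple pole this monodromy is unipotent and non-trivial, and its eigenvector is the holomorphic solution vanishing at the pole. Such a map preserves no definite form up to scale. Hence $\varphi=|\chi|^2$, where $\chi$ is entire and vanishes at all four poles. But $q_0(z)=O(z^{-4})$ forces $\chi=O(z)$, so $\chi=0$, which is absurd.\qed

\medskip\noindent{\em Six spheres.} In $\R^3$ let $m_1=m_4$ be the unit sphere, $m_2,m_3$ the planes $x_1=\pm x_2$, and $m_5$ the plane $x_1=x_3$. The reflections in them generate a group $\Gamma$ of order 48, with chamber $|x_2|\le x_1\le x_3$, $|x|\le1$. Let $S$ be the sphere with centre $(0,0,h)$ and radius $\sqrt{h^2-1}$. It is orthogonal to $m_1,m_2,m_3$, and its orbit consists of six spheres centred at the vertices of an octahedron.

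For $h=\sqrt2$ the sphere $S$ meets the chamber in a triangle with three right angles. It touches $m_5$ at the midpoint $p$ of the side on $m_1$. For slightly larger $h$ it cuts $m_5$ in a small circle, and meets the chamber in a right angled pentagon with consecutive sides on $m_1,\dots,m_5$.

We identify spheres with unit spacelike vectors, and circles on $S$ with unit vectors in $S^\perp$. With suitable signs the pentagon is bounded by the circles $\bs^0=(m_1,m_2,m_3,m_4,s_5^0)$, where $s_5^0$ points outwards and
\[
m_5=\cos\vartheta^0\,s_5^0+\sin\vartheta^0\,S,\qquad0<\vartheta^0<\pi/2 .
\]
Let $\mathcal C$ be the space of 5-tuples $\bs$ of circles near $\bs^0$ in which cyclically consecutive circles are orthogonal. It is a manifold, as one sees by choosing $s_5,s_2,s_3,s_1,s_4$ in this order.

\medskip\noindent{\em The differential.} Each $\bs\in\mathcal C$ bounds a pentagon. Let $F_\bs$ map the upper half of the unit $\zeta$-disc conformally onto it, taking the semicircle to the fifth side and $0$ to the opposite vertex. Let $\alpha_1<0<\alpha_2$ correspond to the other two vertices off the fifth side. By Rad\'o's theorem and the reflection principle these data depend continuously on $\bs$. Put
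\[
q=R\,\frac{d\zeta^2}{\zeta^2},\qquad R=\lambda\,\frac{\zeta(2\zeta-1)(2-\zeta)}{\prod_{i=1}^2(\zeta-\alpha_i)(1-\alpha_i\zeta)} .
\]
For $\lambda>0$ the function $R$ is positive on the unit circle, and we choose $\lambda$ so that $\sqrt R$ has mean one there. Near the circle $q=dz^2$ with $z=\int_1^\zeta\sqrt R\,d\zeta/\zeta$, and the semicircle is $x=0$, $0\le y\le\pi$. The simple poles of $q$ lie at right angled vertices. So on the pentagon $q$ is holomorphic, also at the vertices, and real along all sides.

We now fix $h$. Identify the spheres $S$ for different $h$ by M\"obius translations along the $x_3$-axis, which preserve $m_1,m_2,m_3$. Let $w$ map the triangle conformally onto the upper half plane, taking $p$ to $\infty$ and the vertices to $a_1<0<a_2$, with $0$ opposite to $p$. For $\bs=\bs^0$, the function $\zeta$ extends by reflection to the Riemann map of a domain in the $w$-plane. These domains exhaust $\C$ as $h\downarrow\sqrt2$. By Koebe's theorems $\zeta'(0)\to0$ and $\zeta/\zeta'(0)\to w$ locally uniformly. Hence $\alpha_i\to0$, and suitable real multiples of $q$ converge to
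\[
q_0=\frac{dw^2}{w(w-a_1)(w-a_2)} .
\]
Extend $q$ and $q_0$ by the reflections in $m_1,m_2,m_3$. Then $q_0$ has four simple poles, the images of $p$, and satisfies the hypotheses of Lemma \ref{obst}. The convergence is locally uniform away from these poles. Fix $h$ so close to $\sqrt2$ that a multiple of $q$ lies in the open set of differentials given by that lemma.

\medskip\noindent{\em Attaching the bend.} Let $(\bs,\vartheta)$ range over a small closed coordinate ball $B$ about $(\bs^0,\vartheta^0)$ in $\mathcal C\times(0,\pi/2)$. Choose $\varrho$ so that $z$ is a coordinate on the collar $-2\varrho\le x\le0$ for all these $\bs$. The Schwarzian $c_\bs$ of $F_\bs$ with respect to $z$ is real on $x=0$ and on $y=0,\pi$. It therefore extends to a periodic function as in Lemma \ref{bend}.

We look for $g$, holomorphic in the unit disc and continuous on its closure, with real coefficients and $g(0)=0$, such that
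\begin{equation}\label{match}
\im g=R\,\Psi(c_\bs+g/R)\qquad\text{on }|\zeta|=1 .
\end{equation}
The right side is an odd function on the circle. The Schwarz integral recovers such a $g$ from any odd $C^1$ function $\im g$, with $\sup|g|\le C\|\im g\|_{C^1}$. By property 4 of Lemma \ref{bend}, equation (\ref{match}) is thus the fixed point equation of a contraction of the unit ball, for small $\eps$. Its solution is $O(\eps)$ and depends continuously on $(\bs,\vartheta)$.

Put $c=c_\bs+g/R$, and take the solution of (\ref{cal}) that Lemma \ref{bend} attaches to it. On $x=0$ the functions $c$ and $b+i\psi$ have the same imaginary part, by (\ref{match}), and the same Fourier coefficients of index $j\le0$. So they agree. Since $k=0$ near $x=0$, they are holomorphic continuations of each other.

Let $F$ be the map from the half disc to $S$ that has the same 2-jet as $F_\bs$ at $i/2$, and whose Schwarzian exceeds that of $F_\bs$ by $g\,d\zeta^2/\zeta^2$. On the pentagon this added differential is holomorphic, $O(\eps)$, and real along the first four sides. Hence $F\circ F_\bs^{-1}$ is $C^2$-close to the identity and maps those sides into circles $s_1',\dots,s_4'$, consecutive ones being orthogonal.

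Continue $F$ over $0\le x\le\eps$, $0\le y\le\pi$ by integrating (\ref{frame}), starting from $N=S$. We obtain an isothermic immersion $f$ of a slightly longer pentagon. It extends smoothly across each side by reflection, and so does $Q$. The mirrors are $s_1',\dots,s_4'$ and the constant value $m'$ of $E_1$ on $x=\eps$.

At the two ends of that side $E_2$ is $\pm s_1'$ and $\pm s_4'$, so $m'$ is orthogonal to both. In the $x$-direction, (\ref{frame}) is a rotation of $(E_1,N)$ with speed $K$, plus bounded terms. Therefore $m'=\cos\vartheta\,s_5+\sin\vartheta\,S+O(\eps)$, and we can write
\[
m'=\cos\vartheta'\,s_5'+\sin\vartheta'\,S
\]
with $\bs'=(s_1',\dots,s_5')\in\mathcal C$.

\medskip\noindent{\em Closing up.} The map $\Theta_\eps:(\bs,\vartheta)\mapsto(\bs',\vartheta')$ is continuous on $B$, and tends uniformly to the identity as $\eps\to0$. By Brouwer's theorem it takes the value $(\bs^0,\vartheta^0)$ for all small $\eps$, at points that tend to $(\bs^0,\vartheta^0)$. At such a point the five mirrors are exactly $m_1,\dots,m_5$. The 48 reflected copies of the pentagon then form a smooth closed isothermic surface, with Euler characteristic
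\[
48\,\big(1-\tfrac52+\tfrac54\big)=-12 .
\]

For small $\eps$ the pentagon is embedded in the chamber and touches the walls only along its sides. Away from the circle $S\cap m_5$ this holds because $F$ is $C^1$-close to $F_{\bs^0}$. Near that circle the curves $x=\mathrm{const}$ are $C^1$-close to it, and $\partial_x(Y,m_5)=(E_1,m_5)\ge\frac12\cos\vartheta^0$, with $(Y,m_5)=0$ on $x=\eps$. So there the surface is a graph over the cylinder through the circle perpendicular to $m_5$, and it stays on one side of $m_5$. The closed surface is therefore embedded, and it has genus seven.

The eight copies of the image of $F$ that lie in $S$ form a domain containing a neighbourhood of $\Omega$. As $\eps\to0$, the differential on it tends to the one that we fixed above. By Lemma \ref{obst}, no $\nabla^t$ with real $t\ne0$ has a parallel null line bundle on this part of the surface. Since $\eta$ is unique up to scale, we arrive at

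\begin{theorem}\label{empty}
There is a smooth, closed, embedded isothermic surface $f$ of genus seven in $S^3$, with holomorphic $q$, whose spectrum is empty. It lies in no closed curved flat $(f,\hat f)$ with non-constant $\hat f$.
\end{theorem}

The surface bounds a handlebody in which the loops of $\Omega$ are contractible. So $\Omega$ lifts to the cyclic covers induced from the handlebody, and these give immersed examples of every genus $6l+1$, $l\ge1$. We do not know whether the spectrum can be empty in the other genera, or whether its cardinality can be bounded in terms of the genus.

\end{document}
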